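\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newcommand{\vt}{\vartheta}
\allowdisplaybreaks

\begin{document}

\title[Quadratic graphics with a line of singularities]{Cyclicity of quadratic graphics with a line of finite singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quadratic vector fields close to one that has a straight line of singular points and a focus or center. We prove that at most two limit cycles, counted with multiplicity, surround the focus, whatever their size. We deduce that the six degenerate graphics $DF_{1a}$, $DF_{1b}$, $DF_{2a}$, $DF_{2b}$, $DH_1$ and $DH_2$ of the Dumortier--Roussarie--Rousseau program all have cyclicity exactly two. The proof compares the two halves of a periodic orbit with Poincar\'e half-maps of auxiliary linear systems. The comparison is made before any singular limit is taken, so no blow-up is needed.
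\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

The maximal number of limit cycles of a planar quadratic vector field, asked for in Hilbert's 16th problem, is still unknown. Dumortier, Roussarie and Rousseau \cite{DRR} reduced the existence of a uniform bound to the finite cyclicity of 121 graphics. Many of these have since been treated one by one; see \cite{Lu,MV,RR,RSZ} and the references there. A recent preprint \cite{OA1} gives a uniform bound in every degree, and hence finite cyclicity. The exact cyclicity of the graphics is a separate question.

A graphic is \emph{degenerate} if it contains a continuum of singular points. We study the quadratic vector fields with a line of singular points in the finite plane and a focus or center off that line. They carry the graphics $DF_{1a}$, $DF_{1b}$, $DH_1$ (focus) and $DF_{2a}$, $DF_{2b}$, $DH_2$ (center). Dumortier and Rousseau \cite{DR} studied $DF_{1a}$ and $DF_{2a}$ by family blow-up and slow divergence integrals. They obtained the upper bounds three and five, leaving one direction of perturbation open for $DF_{2a}$. Huzak \cite{H} completed the proof of finite cyclicity of $DF_{2a}$. For the other four graphics, which turn at the contact point or pass through infinity, we know of no explicit bound. In this paper we determine the cyclicity of all six.

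Our starting point is an idea of Huzak, Kristiansen, Perez and da Silva \cite{HKPS}, who attribute it to an anonymous referee. For regularized piecewise linear two-folds, they use the integral characterization of \cite{CF} to read the slow divergence integral as the half-map of an auxiliary linear system. Its zeros then become crossing cycles of a piecewise linear system. The same reading is available here, because a quadratic field with a line of singularities is a linear field multiplied by an affine function. This gives our lower bound.

For the upper bound the singular limit is not enough. The slow divergence integral may diverge or vanish identically, and it gives no control near the contact point or near infinity. We therefore attach auxiliary linear systems to the periodic orbit itself. We cut the orbit in two, fit a linear half-map to each half, and follow the fit as the cut moves. The scheme of fitting a model and transporting its parameters comes from \cite{OA2}, see also \cite{CCT}, where the models are nonlinear Li\'enard systems. Our models are linear, and we prove the inequalities that we need for them. Related properties of linear half-maps appear in \cite{CFGN,XY}.

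Theorem \ref{A} describes the possible stability types of a periodic orbit around the focus. Theorem \ref{B} bounds the number of limit cycles around the focus by two. Theorem \ref{C} gives the cyclicity of the graphics. We do not treat limit cycles around other singular points, nor graphics for which the line at infinity is singular.

Section \ref{s2} contains the normal form and the formulas for half-maps, and Section \ref{s3} the main results. Section \ref{s4} develops the comparison with linear systems. Theorem \ref{A} is proved in Section \ref{s5} and Appendix \ref{app}, and Theorems \ref{B} and \ref{C} in Section \ref{s6}.

\section{Background on quadratic systems with a line of singularities}\label{s2}

\subsection{Normal form}
Let $Z_0$ be a quadratic vector field with a line of singular points and a focus or center off it. After an affine change of coordinates and a constant rescaling of time,
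\[
Z_0=yL_b,\qquad L_b=(1+bx-y,\ x),\qquad |b|<2 .
\]
A similar change, close to the identity, takes every nearby quadratic field to
\begin{equation}\label{nf}
Z_{b,\lambda}:\quad \dot x=y-y^2+b(xy+\delta)+E(x),\qquad \dot y=xy+\delta,
\end{equation}
where $E(x)=e_0+e_1x+\mu x^2$, $\lambda=(e_0,e_1,\mu,\delta)$ is small, and $b$ is near its original value (compare \cite{DR}). Indeed, $y=0$ is a simple zero of the form $y(x^2-bxy+y^2)$ that defines the singular points at infinity, so the term $x^2$ can be removed from $\dot y$. A translation of $y$ and an affine change of $x$ then give $\dot y=xy+\delta$. Two scalings normalize the coefficients of $y$ and $y^2$ in $\dot x$.

The symmetry $(x,t)\mapsto(-x,-t)$ changes the signs of $b,e_1,\delta$. We therefore assume $b\ge0$.

Let $O$ be the singular point near $(0,1)$. A \emph{cycle} will mean a periodic orbit surrounding $O$. Every periodic orbit of a quadratic field is convex and surrounds exactly one singular point \cite{C66}. Thus the cycles are nested, with no singular point between them. They lie in $y>0$, since $\dot y=\delta$ on $y=0$.

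\subsection{Degenerate graphics}
Let $0\le b<2$. The function $x^2+(y-1)^2$ has derivative $2bx^2$ along $L_b$. For $x\ge0$, the orbit of $L_b$ through $(x,0)$ turns around $(0,1)$ and returns to $y=0$ at a point $\Pi(x)\le -x$. This inequality is strict if $b>0$. Let $\Gamma_x$ be the union of that arc and the segment $[\Pi(x),x]$. Let $\Gamma_\infty$ be the union of the line $y=0$ and the upper half of the equator of the Poincar\'e disc. The set $\Gamma_x$ depends continuously on $(x,b)\in[0,\infty]\times[0,2)$. In the notation of \cite{DRR,DR}, these are the following graphics.
\[
\begin{array}{c|ccc}
 & x=0 & 0<x<\infty & x=\infty\\ \hline
b>0 & DF_{1b} & DF_{1a} & DH_1\\
b=0 & DF_{2b} & DF_{2a} & DH_2
\end{array}
\]
The \emph{cyclicity} $\operatorname{Cycl}(\Gamma_x)$ is the least $N$ such that all quadratic fields sufficiently close to $yL_b$ have at most $N$ limit cycles in a fixed small Hausdorff neighborhood of $\Gamma_x$, in the Poincar\'e disc.

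\subsection{Li\'enard form and Poincar\'e half-maps}
On $y>0$ put $z=\dot y/y$ and $s=-\delta/y$. Then $\dot z=A+Bz+\mu z^2$, where
\begin{equation}\label{AB}
A=y-y^2+E(s),\qquad B=by+e_1+\frac cy,\qquad c=-(1+2\mu)\delta .
\end{equation}
With $w=\log y$, $v=y^{-\mu}z$ and $d\tau=y^\mu dt$, we obtain
\begin{equation}\label{lien}
\frac{dw}{d\tau}=v,\qquad \frac{dv}{d\tau}=\alpha+\beta v,\qquad \alpha=y^{-2\mu}A,\quad \beta=y^{-\mu}B .
\end{equation}
We write $\vt=d/dw=y\,d/dy$, and denote by $y_*$ the height of $O$. A cycle $\gamma$ has one lowest point, at height $y_-$, and one highest point, at height $y_+$. We have $A>0$ on $[y_-,y_*)$ and $A<0$ on $(y_*,y_+]$. The characteristic exponent of $\gamma$ is $\sigma=\oint_\gamma B\,dt$.

A horizontal line cuts $\gamma$ into an upper arc and a lower arc, indicated by the superscripts $+$ and $-$. Let $v=-r_1<0$ and $v=r_2>0$ at the two intersection points, and put $m=\log(r_1/r_2)$. As functions of the level of the cut,
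\begin{equation}\label{r}
\vt r_1=\frac\alpha{r_1}-\beta,\qquad \vt r_2=\frac\alpha{r_2}+\beta,\qquad \vt(r_1^2-r_2^2)=-2\beta(r_1+r_2).
\end{equation}
In particular, $B$ changes sign on every cycle unless $B\equiv0$.

Embed an arc in the family of neighboring arcs, parametrized outwards. Let $\partial$ be the derivative along this family at a fixed level, and put $\rho_i=r_i\,\partial r_i>0$. Let $\sigma^\pm=\int B\,dt$ along the arcs, and $D^\pm=\partial\sigma^\pm$. Differentiating \eqref{r} gives
\begin{equation}\label{rho}
\vt\rho_1=-\frac{\beta\rho_1}{r_1},\qquad \vt\rho_2=\frac{\beta\rho_2}{r_2},\qquad
\vt D^-=-\beta\Big(\frac{\rho_1}{r_1^3}+\frac{\rho_2}{r_2^3}\Big).
\end{equation}
Also $\rho_1/\rho_2=e^{\sigma^+}$ for upper arcs, and $\rho_2/\rho_1=e^{\sigma^-}$ for lower arcs.

If $\sigma=0$, we normalize the two families so that their $\rho_i$ agree on $\gamma$. The return map $\mathcal P$ in the coordinate $r_2$ satisfies $\log\mathcal P'=\sigma^++\sigma^-+\log(r_2/\mathcal P)$. Hence, at any level,
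\[
D:=D^++D^-
\]
is a positive multiple of $\mathcal P''$ at $\gamma$.

\section{Statement of the main results}\label{s3}

\begin{mtheorem}\label{A}
Let $0<\bar b<2$. There is $\varepsilon_0>0$ such that the following hold for $0\le b\le\bar b$, $|\lambda|<\varepsilon_0$ and every cycle $\gamma$ of \eqref{nf}.
\begin{enumerate}
\item If $\delta\ge0$ and $(b,\delta)\ne(0,0)$, then $\gamma$ is hyperbolic and attracting.
\item If $\delta<0<b$ and $\gamma$ is not hyperbolic, then $D>0$. Thus $\gamma$ is a double limit cycle, attracting from inside and repelling from outside.
\end{enumerate}
\end{mtheorem}

\begin{mtheorem}\label{B}
Let $Z_0$ be a quadratic vector field with a line of singular points and a focus or center off that line. Every quadratic field sufficiently close to $Z_0$ has at most two limit cycles, counted with multiplicity, around the continuation of that focus or center. In the normal form \eqref{nf}, it has at most one if $b\delta\ge0$.
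\end{mtheorem}

The limit cycles in Theorem \ref{B} are counted in the whole plane, and the neighborhood of $Z_0$ does not depend on their size.

\begin{mtheorem}\label{C}
For $0\le b<2$ and $0\le x\le\infty$ we have $\operatorname{Cycl}(\Gamma_x)=2$. That is, each of $DF_{1a}$, $DF_{1b}$, $DF_{2a}$, $DF_{2b}$, $DH_1$ and $DH_2$ has cyclicity exactly two inside quadratic systems.
\end{mtheorem}

\section{Auxiliary linear vector fields}\label{s4}

\subsection{Profiles and arcs}
Consider the system
\begin{equation}\label{prof}
\dot X=v,\qquad \dot v=v-q(X).
\end{equation}
The \emph{profile} $q$ is analytic for $X>0$ and integrable at $0$. An \emph{arc} leaves $X=0$ with $v=r_2>0$, turns once at a point $\hat X$ with $q(\hat X)>0$, and returns with $v=-r_1<0$ after a flight time $T$.

Cutting the arc at a level $X\in[0,\hat X)$ makes these data functions of $X$. With $m,\partial,\rho_i$ as before and $'=d/dX$,
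\begin{equation}\label{tr}
\begin{gathered}
r_1'=-1-\frac q{r_1},\qquad r_2'=1-\frac q{r_2},\qquad T'=-\frac1{r_1}-\frac1{r_2},\\
\rho_1'=-\frac{\rho_1}{r_1},\qquad \rho_2'=\frac{\rho_2}{r_2},\qquad (\partial T)'=\frac{\rho_1}{r_1^3}+\frac{\rho_2}{r_2^3},\qquad \frac{\rho_1}{\rho_2}=e^T .
\end{gathered}
\end{equation}
It follows that $r_1^2-r_2^2$ is twice the area under the arc, so $m>0$. If $q$ is smooth at the level of the cut, the variational equation gives
\begin{equation}\label{U}
\partial T=\sqrt{\rho_1\rho_2}\,\frac{U(T)}{r_1r_2},\qquad \ddot U=\big(\tfrac14-q'(X(t))\big)U,\quad U(0)=0,\quad\dot U(0)=1 .
\end{equation}

\subsection{Fitting a linear half-map}
A \emph{linear arc} is an arc for a profile $\ell=p+\kappa X$ with $p\ge0$. For such a profile we write $S$ in place of $U$. Put
\[
\kappa_T=\frac14+\frac{\pi^2}{T^2},\qquad Y=\frac1{r_1}\frac{\partial}{\partial r_1}+\frac1{r_2}\frac{\partial}{\partial r_2}.
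\]

\begin{lemma}\label{fit}
Let $r_1>r_2>0$. There is a linear arc with data $(r_1,r_2,T)$ if and only if $T\ge2m$, and then it is unique. Moreover:
\begin{enumerate}
\item The functions $p,\kappa$ and $M=S(T)/(r_1r_2)$ of the data are continuous, and smooth for $T>2m$.
\item If $T=2m$, then $p=M=0$ and $\kappa=\kappa_T$. If $T>2m$, then $p,M>0$ and $\kappa<\kappa_T$. For fixed endpoints, $\kappa<1/4$ when $T$ is large.
\item For $T>2m$ we have $Y\kappa<0<YM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $V=e^{-t/2}X$ is positive on $(0,T)$, vanishes at both ends, and solves $\ddot V+(\kappa-\frac14)V=-pe^{-t/2}$. Multiplying by $\sin(\pi t/T)$ and integrating shows that $\kappa\le\kappa_T$, with equality exactly when $p=0$. In that case $r_1=e^{T/2}r_2$ and $S(T)=0$.

For $\kappa<\kappa_T$ we have $S>0$ on $(0,T]$, and the Green function gives one arc for each $p>0$. Its endpoints are
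\[
r_i=\frac{p\,a_i}{S(T)},\qquad a_1=\int_0^Te^{(T-t)/2}S(t)\,dt,\qquad a_2=\int_0^Te^{-(T-t)/2}S(t)\,dt .
\]
Let $j(t)=\partial_\kappa\log S(t)$. Then $j(0)=0$ and $\dot j=-S^{-2}\int_0^tS^2<0$. The number $\partial_\kappa\log a_i$ is the mean of $j$ with the integrand of $a_i$ as weight. The quotient of the two weights is $e^{T-t}$, which decreases. Therefore $\partial_\kappa(a_1/a_2)>0$.

The ratio $a_1/a_2$ tends to $1$ as $\kappa\to-\infty$ and equals $e^{T/2}$ at $\kappa_T$. For $\kappa=1/4$ it tends to infinity with $T$. This proves existence, uniqueness, (1) and (2).

The field $Y$ preserves $T$ and $r_1^2-r_2^2$, and decreases $m$. Hence $Y\kappa<0$. Finally,
\[
(r_1^2-r_2^2)M=(a_1-a_2)\Big(\frac{S(T)}{a_1}+\frac{S(T)}{a_2}\Big).
\]
The first factor is $\int_0^T2\sinh(\frac{T-t}2)S(t)\,dt$. It is positive, and has negative $\kappa$-derivative because $j<0$. The same holds for $S(T)/a_i$, because $j(T)$ is less than either mean. Hence $YM>0$.
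\end{proof}

\subsection{Comparison of flight times}
A nonzero analytic function on an interval has \emph{type} $(+,-)$ if it is nonnegative to the left of some point and nonpositive to its right. That point may be an endpoint. Type $(-,+)$ is defined likewise. The next lemma is in the spirit of the classical uniqueness proofs for Li\'enard equations \cite{C89}.

\begin{lemma}\label{cross}
Let an arc of $q$, with flight time $T$, have the same endpoints as a linear arc of $\ell$, with flight time $T_0$.
\begin{enumerate}
\item If $q-\ell$ has type $(+,-)$ on $(0,\hat X]$, then $T>T_0$.
\item If $q-\ell$ has type $(-,+)$ on $(0,\hat X]\cap\{\ell>0\}$, then $T<T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar r_i$ belong to any arc of $\ell$. By \eqref{tr}, the difference $d_i=r_i^2-\bar r_i^2$ satisfies
\[
d_i'=\pm\frac{2d_i}{r_i+\bar r_i}-2(q-\ell).
\]
The coefficient is integrable up to the turning points. So a positive multiple of $d_i$ decreases where $q>\ell$ and increases where $q<\ell$. Let $\hat X_0$ be the turning point of the given linear arc. The two given arcs enclose equal areas, so neither lies inside the other.

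(1) If $\hat X\le\hat X_0$, then $d_i(0)=0$ and $d_i(\hat X)\le0$. The type of $q-\ell$ forces $d_i\le0$ throughout, which contradicts the equality of areas. Thus $\hat X>\hat X_0$ and $d_i(\hat X_0)>0$. Hence $q<\ell$ somewhere before $\hat X_0$, and so $\ell(\hat X)\ge q(\hat X)>0$.

Now compare with the linear arc that turns at $\hat X$, of flight time $T_1$. It lies outside the given one. So $d_i(0)<0=d_i(\hat X)$, and again $d_i\le0$ throughout. Since $T=\int(r_1^{-1}+r_2^{-1})\,dX$, we get $T>T_1$. By \eqref{U} and Lemma \ref{fit}, flight times of linear arcs do not decrease outwards. Thus $T_1\ge T_0$.

(2) If $\hat X\ge\hat X_0$, the same argument gives $d_i\ge0$ on $[0,\hat X_0]$, a contradiction. So the linear arc turning at $\hat X$ lies inside the given one. For it, $d_i(0)>0=d_i(\hat X)$, whence $d_i\ge0$ and $T<T_1\le T_0$.
\end{proof}

\subsection{Comparison of their derivatives}
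Fix an arc of $q$. At each level with $T\ge2m$, apply Lemma \ref{fit} to the part of the arc beyond that level. Thus $p$ is the value of the fitted line at the level of the cut. Put $p=0$ when $T<2m$, and define
\[
\Delta=\begin{cases}
\partial T-\sqrt{\rho_1\rho_2}\,M,& T\ge2m,\\
\partial T+\rho_2/r_2^2-\rho_1/r_1^2,& T\le2m .
\end{cases}
\]
Both expressions equal $\partial T$ when $T=2m$.

\begin{proposition}\label{second}
\begin{enumerate}
\item Suppose that $q\le0$ on $(0,X_*]$, and that $q>0$, $q''<0$ on $(X_*,\hat X]$. Then $\Delta(0)>0$.
\item Suppose that $q>0$, and that $q''>0$ wherever $q'\ge1/4$. Suppose also that the data at level $0$ are not in the set $\mathcal N=\{T>2m,\ \kappa\le1/4\}$. Then $\Delta(0)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\Delta\to0$ as $X\to\hat X$. Near $\hat X$ the number $m$ is small. The linear arc with the same endpoints and $p=0$ therefore has slope larger than $q'$, and Lemma \ref{cross} gives $T>2m$. That lemma also shows that the fitted slope lies between the extreme values of $q'$ on the arc. Thus $U(T)-S(T)=O(T^3)$, while $r_1r_2$ is comparable to $T^2$. By \eqref{U}, $\Delta\to0$.

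Next we compute $\Delta'$. In \eqref{tr}, the profile enters only through the vector field $-qY$, and $\partial T$ does not occur on any right-hand side. Along a linear arc, $\Delta$ vanishes and $\kappa$ is constant. Subtracting the derivatives along the fitted linear arc, we obtain for $T>2m$
\begin{equation}\label{trans}
\Delta'=(q-p)\sqrt{\rho_1\rho_2}\;YM,\qquad \kappa'=-(q-p)\,Y\kappa .
\end{equation}
For $T<2m$, direct differentiation gives
\[
\Delta'=2q\Big(\frac{\rho_2}{r_2^4}-\frac{\rho_1}{r_1^4}\Big),
\]
and the bracket is positive because $\rho_1/\rho_2=e^T<r_1^2/r_2^2$. The levels with $T=2m$ are isolated, by analyticity. At all other levels, $\Delta'$ has the sign of $q-p$.

(1) At levels $X\le X_*$ we have $q\le0\le p$. Let $X>X_*$. For a line $\ell$ that does not exceed $q$ at this level, $q-\ell$ has type $(+,-)$, by concavity. Apply Lemma \ref{cross} first to the line with $p=0$. It gives $T>2m$. Applied to the fitted line, it shows that $q\ge p$ is impossible. So $\Delta$ is nonincreasing, and strictly decreasing near $\hat X$.

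(2) Consider a level with $T>2m$ and $\kappa\ge1/4$. The function $q'-\kappa$ can cross zero only upwards. If $q\le p$ at this level, then $q-\ell$ has type $(-,+)$, contradicting Lemma \ref{cross}. Hence $q>p$.

In particular, \eqref{trans} gives $\kappa'>0$ whenever $\kappa=1/4$. Data in $\mathcal N$ therefore remain in $\mathcal N$ as the level decreases to $0$. They cannot leave through $T=2m$, where $\kappa>1/4$. By hypothesis, then, the data are never in $\mathcal N$. So $q>p$ at every level, and $\Delta$ is strictly increasing.
\end{proof}

\section{Stability of cycles near the line of singularities}\label{s5}

Suppose that Theorem \ref{A} is false. Then there is a sequence of counterexamples $\gamma$ with $\lambda\to0$ and $0\le b\le\bar b$. We omit the index and pass to subsequences freely. The symbols $o(\cdot)$ and $O(\cdot)$ refer to this sequence and are uniform in $y$ on the range indicated. Appendix \ref{app} deals with the case in which $y_-$ stays away from zero. In this section $y_-\to0$.

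\subsection{Preliminary estimates}
Fix $0<\eta\le1/3$. On $y\ge\eta$, let $\xi$ have the sign of $y-y_*$ and satisfy $\xi^2=-2\int_{\log y_*}^w\alpha\,dw$. Put $h=y^{1-\mu}/\vt\xi$. For $\lambda=0$ we have $\xi=y-1$ and $h=1$. We claim that
\begin{equation}\label{h}
h=1+o(1),\qquad \vt h=o(1/y)\qquad(y\ge\eta).
\end{equation}
On $[\eta,2]$ this follows from analytic dependence on $\lambda$. For $y\ge2$, integration gives
\[
y^{2\mu}\xi^2=\frac{y^2}{1-\mu}-\frac{2y}{1-2\mu}+1+o(\sqrt y).
\]
We also have $A=y-y^2+o(1)$, and both expansions may be differentiated with $\vt$. The claim follows from $h^2=y^{2+2\mu}\xi^2/A^2$.

In the time $d\theta=(y/h)\,dt$, system \eqref{lien} reads $d\xi/d\theta=v$, $dv/d\theta=-\xi+fv$, where $f=hB/y$. With $\xi=R\sin\varphi$ and $v=R\cos\varphi$,
\begin{equation}\label{polar}
\frac{d\varphi}{d\theta}=1-f\sin\varphi\cos\varphi,\qquad \frac{d\log R}{d\theta}=f\cos^2\varphi .
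\end{equation}
Here $|f|\le\bar b+o(1)<2$.

Near the line we use the coordinate $\tilde x=x-\tilde by$, where $\tilde b=b/(1-2\mu)$. It gives
\begin{equation}\label{shear}
\begin{aligned}
\dot{\tilde x}&=P:=E(\tilde x)-2\mu\tilde b\delta+(1+e_1\tilde b)y-(1+\mu\tilde b^2)y^2,\\
\dot y&=y(\tilde x+\tilde by)+\delta .
\end{aligned}
\end{equation}
Note that $P_y>0$ for $0<y\le1/3$, for every $\tilde x$.

\begin{lemma}\label{time}
There is a constant $C$, depending only on $\bar b$, such that for every fixed $\eta$ we eventually have $\int_{\gamma\cap\{y\ge\eta\}}y\,dt\le C$. The time spent by $\gamma$ in $y\le\eta$ tends to infinity. Consequently,
\begin{equation}\label{avg}
\oint_\gamma(1+y)\,dt=o\Big(\oint_\gamma\frac{dt}y\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from \eqref{polar}, since $\varphi$ varies by at most $2\pi$.

Suppose that the time spent in $y\le\eta$ is at most $t_0$. We may decrease $\eta$ so that $\eta$ and $\eta t_0$ are small. On this part of $\gamma$, \eqref{shear} gives $|\frac d{dt}\arctan\tilde x|\le2\eta+o(1)$. It starts with $\dot y<0$, so $\tilde x\le3\eta$ there. It ends with $\dot y>0$, so $\tilde x\ge-3\eta$ there. Hence $|\tilde x|\le1$ and $|\dot y|\le2y+|\delta|$ throughout. Gronwall's inequality gives $\eta\le(y_-+|\delta|)e^{2t_0}\to0$, a contradiction.

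Finally, $\oint(1+y)\,dt\le2\eta\oint dt/y+C(1+1/\eta)$ for each $\eta$, and $\oint dt/y\to\infty$.
\end{proof}

\subsection{The two profiles of a cycle}\label{sheets}
Suppose that $B<0$ on $[y_-,y_2)$ and $B>0$ on $(y_2,y_+]$. Put
\[
X=\int_{\log y_2}^w\beta\,dw\ge0,\qquad q=-\alpha/\beta .
\]
In the time $\beta\,d\tau$, the two halves of $\gamma$ cut at $y_2$ become arcs of \eqref{prof}, with profiles $q^+$ and $q^-$. They have the same endpoints, and $\sigma^\pm=\pm T^\pm$. In both applications below we shall have $y_2\to0$. Then $q^->0$, while $q^+>0$ exactly for $y>y_*$.

Write $k=dq/dX$, $g=\vt B/B$ and $g_2=\vt^2B/B$. Differentiation gives
\begin{align}
kB^2&=(\mu+g)A-\vt A,\label{k}\\
B^2\vt k&=(g_2+\mu g)A+\mu\vt A-\vt^2A-3g\,kB^2 .\label{dk}
\end{align}

At the point $(s,y)$, the Jacobian matrix of \eqref{nf} has trace $B$ and determinant
\[
-\vt A=sE'(s)-y+2y^2 .
\]
For $y\le1/3$ its off-diagonal entries in the coordinates \eqref{shear} are positive. So its eigenvalues are real and distinct, that is, $-\vt A<B^2/4$. By \eqref{k}, on the lower arc,
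\begin{equation}\label{low}
k\ge1/4\quad\Longrightarrow\quad \mu+g>0 .
\end{equation}

On the upper arc, both applications will give $g\le1+o(1/y)$ for $y\ge y_*$. Then \eqref{k} yields $kB^2\ge(1-o(1))y^2$. Since $B\le(\bar b+o(1))y$, we obtain
\begin{equation}\label{up}
k>1/4\qquad(y\ge y_*).
\end{equation}

\subsection{Proof of Theorem \ref{A}(1)}
Here $c\le0\le b$, and we suppose $\sigma\ge0$. The function $B$ is strictly increasing and has a zero $y_2\in(y_-,y_+)$. From $\sigma\ge0$ and \eqref{avg} we get $|c|=o(b+|e_1|)$.

If $e_1<0$, then $|e_1|=o(b)$. Otherwise $|e_1|\ge\nu_0b$ for some small fixed $\nu_0>0$. Then $B\le-|e_1|/2$ for $y\le\nu_0/2$, and $B\le|e_1|y/\nu_0$ elsewhere. Lemma \ref{time} would give $\sigma<0$.

For either sign of $e_1$ it follows that $y_2\to0$, and that $g\le1+o(1/y)$ for $y\ge y_*$. Thus Section \ref{sheets} applies.

If $\mu>0>e_1$, define
\[
\phi=y^{-\mu}\psi,\qquad \psi=\frac{by}{1-\mu}+\frac{|e_1|}\mu+\frac{|c|}{(1+\mu)y}>0 .
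\]
Since $\vt\psi=\mu\psi+B$, we have $\phi=X+\phi(y_2)$, and
\begin{equation}\label{kq}
(k-q/\phi)B^2=(g+\vt\psi/\psi)A-\vt A .
\end{equation}
For other signs of $\mu$ and $e_1$, put $\phi=\infty$. We claim that
\begin{equation}\label{sep}
\begin{aligned}
k&>\max\{1/4,\ q/\phi\}&&\text{for }y\ge y_*,\\
k&<\max\{1/4,\ q/\phi\}&&\text{on the lower arc}.
\end{aligned}
\end{equation}
For the first inequality we use \eqref{up} and, if $\phi$ is finite, $\vt\psi/\psi<1$. The right side of \eqref{kq} is then at least $-\vt A-(2+o(1/y))|A|=y+o(y)>0$.

For the second, consider a point of the lower arc with $k\ge1/4$. There $g<0$, so \eqref{low} gives $|g|<\mu$. As $by+|c|/y=|g||B|$, we have $-e_1=(1+o(1))|B|$. In particular $\phi$ is finite. Moreover, $|s|\le|g||B|$ and $|E'(s)|\le2|B|$, so
\[
-\vt A\le2|g|B^2,\qquad \frac{\vt\psi}\psi\le\frac{\mu\,by}{(1-\mu)|e_1|}\le\frac{|g|}2 .
\]
By \eqref{k}, $B^2/4\le\mu A+2\mu B^2$, whence $A>4B^2$. The right side of \eqref{kq} is at most $|g|(2B^2-A/2)<0$. This proves \eqref{sep}.

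Now consider the linear arcs with the same endpoints as the two halves of $\gamma$. Increase their flight time $T_0$ from $2m$ until, for the first time, $\kappa=1/4$ or $p=\kappa\phi(y_2)$. This happens by Lemma \ref{fit}. For the resulting line $\ell$ we have $\kappa\ge1/4$ and $\ell\le\kappa\phi$, with equality in at least one of the two. So $\max\{1/4,q/\phi\}=\kappa$ at each point where $q=\ell$.

By \eqref{sep}, $q^--\ell$ has type $(+,-)$ and $q^+-\ell$ has type $(-,+)$. Lemma \ref{cross} gives $T^+<T_0<T^-$. Hence $\sigma<0$, a contradiction.

\subsection{Proof of Theorem \ref{A}(2): one sign change}\label{one}
From now on $b,c>0$ and $\sigma=0$, and we must show that $D>0$. Since $B$ changes sign, $e_1=-n<0$ and $B$ has two positive zeros $y_1<y_2$. Put $\nu=n/b=y_1+y_2$. From $\sigma=0$ and \eqref{avg} we obtain
\begin{equation}\label{cn}
c=o(n),\qquad y_1\le2c/n\to0 .
\end{equation}
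In this subsection we assume $y_->y_1$. Then $y_2\in(y_-,y_+)$, and $c/y\le n$ on $\gamma$.

\emph{Step 1: $\nu\to0$.} For $y_-\le y\le2y_-$ we have $A,B=o(1)$. The equation $z\,dz/dw=A+Bz+\mu z^2$, with $z=0$ at $y_-$, shows that $z=o(1)$ there. So the point of height $2y_-$ on the ascending branch tends to the origin, which is singular for $\lambda=0$. The time needed to go from it to any fixed height tends to infinity.

Suppose that $\nu\ge\nu_0$ for a small fixed $\nu_0>0$. On $\gamma$ we have $B\le0$ for $y\le\nu_0/4$, and $B\le-n/4$ for $2y_-\le y\le\nu_0/4$. Elsewhere $B\le ny/\nu_0$. Lemma \ref{time} gives $\sigma<0$, a contradiction.

Thus $y_2\to0$. Since $c/b\le\nu^2$, we also have
\begin{equation}\label{gg}
g=1+\nu/y+O(\nu^2/y^2),\qquad g_2=1+\nu/y+O(\nu^2/y^2)\qquad(y\ge y_*).
\end{equation}
So Section \ref{sheets} applies.

\emph{Step 2: $\mu\ge-0.8\,\nu$ and $e_0\ge-0.6\,\nu$.} For $y\ge y_*$ we have $f=(1+o(1))b$. Integrating \eqref{polar} over $0\le\varphi\le\pi$ gives
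\begin{equation}\label{m}
m(y_*)\ge(\pi/4-o(1))\,b .
\end{equation}
By \eqref{r}, $r_2(y_*)^2\ge2\int_{\log y_2}^{\log y_*}\alpha\,dw\ge1-o(1)$. Hence $r_1-r_2\ge(\pi/4-o(1))b$ at $y_*$. The value of $X$ at $y_*$ satisfies $X_*\ge(1-o(1))b$.

By \eqref{tr}, $(r_1-r_2)'=-2+q(1/r_2-1/r_1)$. Integrate this on the lower arc, where $q>0$, and on the upper arc over $(0,X_*)$, where $q<0$. We obtain
\[
2\hat X^-\ge(r_1-r_2)(y_2)\ge2X_*+(r_1-r_2)(y_*).
\]
Therefore $\hat X^->1.3\,b$. On the other hand,
\[
\hat X^-\le n\int_{y_-}^{y_2}y^{-\mu-1}\,dy .
\]
If $\mu<0$, the right side is at most $n/|\mu|$, which gives $|\mu|<0.8\,\nu$. If $y_-\ge\nu/2$, the right side is $O(b\nu^{1-|\mu|})=o(b)$, which is impossible. So $y_-<\nu/2$. Since $|s|\le2n$, we have $0<A(y_-)\le y_-+e_0+O(n^2)$. This gives the bound for $e_0$.

\emph{Step 3: $q^+$ is strictly concave for $y\ge y_*$.} On this range $E(s)=e_0+O(\nu^2)$, and its first two $\vt$-derivatives are $O(\nu^2)$. Substituting \eqref{gg} in \eqref{k} and \eqref{dk} gives
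\[
B^2\vt k=-\big(\mu+(1-2\mu)\nu\big)y-2(1+\mu)(\nu+e_0)+O(\nu^2+\nu|e_0|).
\]
This is negative by Step 2. Hence $q''=\vt k/\beta<0$.

\emph{Step 4: on the lower arc, $q''>0$ wherever $k\ge1/4$.} We subtract a linear profile. Put
\[
k_0=\frac{\mu(1+\mu)}{(1+2\mu)^2},\qquad
\Psi=\frac{1+\mu}{(1+2\mu)^2}\Big(\frac{\mu by}{1-\mu}-e_1-\frac{\mu c}{(1+\mu)y}\Big),
\]
and let $\mathcal A=A+B\Psi$. Then $\vt(y^{-\mu}\Psi)=k_0\beta$ and $q=y^{-\mu}\Psi-y^{-\mu}\mathcal A/B$. So \eqref{k} and \eqref{dk} remain true with $(A,k)$ replaced by $(\mathcal A,k-k_0)$.

The negative powers of $y$ cancel in $\mathcal A$, and
\[
\mathcal A=\mathcal A(0)+(1+o(1))y-(1+o(1))y^2 .
\]
On the lower arc, therefore, $\vt\mathcal A>0$ and $\mu\vt\mathcal A-\vt^2\mathcal A<0$. Also $g_2\le-|g|$, since $b,c>0>B$.

Suppose $k\ge1/4$. Then $N:=(k-k_0)B^2=(\mu+g)\mathcal A-\vt\mathcal A$ is positive. By \eqref{low}, $\mathcal A>0$. If $g\ge0$, then $-3gN\le0$. If $g<0$, then $N<\mu\mathcal A$. In both cases \eqref{dk} gives
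\[
B^2\vt k<-(1-4|\mu|)|g|\,\mathcal A\le0 .
\]
As $\beta<0$, this means $q''>0$.

\emph{Step 5: conclusion.} Since $\sigma=0$, the two halves have the same data $(r_1,r_2,T,\rho_1,\rho_2)$ at $y_2$. These data are not in $\mathcal N$. Otherwise, by \eqref{up}, the fitted line would make $q^+-\ell$ of type $(-,+)$ on $\{\ell>0\}$, contradicting Lemma \ref{cross}. Proposition \ref{second} now gives
\[
D=\partial T^+-\partial T^-=\Delta^+(0)-\Delta^-(0)>0 .
\]

\subsection{Proof of Theorem \ref{A}(2): the remaining case}
Assume now that $y_-\le y_1$. We cut $\gamma$ at $y_*$ and first prove that
\begin{equation}\label{Dlow}
D^-\ge\max\{0,\tanh(m/2)\}\,\rho_2/r_2^2\qquad\text{at }y=y_* .
\end{equation}
If $y_2\le y_*$, then \eqref{r}, integrated from $y_+$, gives $r_1>r_2$ on $[y_2,y_*]$. This is an open condition on the lower arc, and it is the only consequence of periodicity that we use for \eqref{Dlow}. By continuity we may therefore suppose $y_-<y_1$.

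On the part of the arc in $y\le y_1$, the function $P$ of \eqref{shear} is positive. Indeed, it is positive at the lowest point, where $\ddot y=yP$. At any zero of $P$, the derivative $\dot P=P_y\dot y$ would have the sign of $\dot y$, which excludes a first zero on either side.

This part is thus a graph over $\tilde x$, and $\sigma^-(y_1)=\int B/P\,d\tilde x$. The integrand vanishes at both ends, so
\[
D^-(y_1)=\int\Big(\frac{B_y}P-\frac{BP_y}{P^2}\Big)\,\partial y\;d\tilde x>0 .
\]
Here we used $B_y<0\le B$ and $P_y>0$, and that the outward variation $\partial y$ at fixed $\tilde x$ is negative.

By \eqref{r} and \eqref{rho}, $r_1^2-r_2^2$ is negative at $y_1$, and both it and $D^-$ increase on $[y_1,\min\{y_2,y_*\}]$. If $r_1\le r_2$ at $y_*$, then $y_2>y_*$ and \eqref{Dlow} follows. Otherwise there is a level $\bar y\in(y_1,\min\{y_2,y_*\})$ at which $r_1=r_2$, with $r_1>r_2$ on $(\bar y,y_*]$. Define
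\[
G=D^--\frac{r_1-r_2}{r_1+r_2}\Big(\frac{\rho_1}{r_1^2}+\frac{\rho_2}{r_2^2}\Big).
\]
When we differentiate using \eqref{r} and \eqref{rho}, the terms containing $\beta$ cancel:
\[
\vt G=2\alpha\,\frac{r_1-r_2}{r_1r_2}\Big(\frac{\rho_1}{r_1^3}+\frac{\rho_2}{r_2^3}\Big).
\]
Hence $G(y_*)>G(\bar y)=D^-(\bar y)>0$, which proves \eqref{Dlow}.

For the upper arc, \eqref{polar} gives $\sigma^+=\int_0^\pi f\,(1-f\sin\varphi\cos\varphi)^{-1}d\varphi$. Therefore
\[
D^+=\int_0^\pi\frac{\xi f_\xi\;\partial\log R}{(1-f\sin\varphi\cos\varphi)^2}\,d\varphi .
\]
Here $\partial\log R>0$, and $\xi f_\xi=(\xi/\vt\xi)\,\vt f$ with $0\le\xi/\vt\xi\le2$. By \eqref{h} and \eqref{cn},
\[
y\,\vt f=(1+o(1))\,n+o(b)\qquad(y\ge y_*).
\]
If $\nu$ stays away from zero, then $\vt f>0$. So $D^+>0$, and $D>0$ by \eqref{Dlow}.

If $\nu\to0$, then $\xi f_\xi=o(b)$. The variational equation of \eqref{polar} gives $\partial\log R=(1+o(1))\rho_2/r_2^2$, so $D^+=o(b)\rho_2/r_2^2$. Moreover $f=(1+o(1))b$, so \eqref{m} holds. By \eqref{Dlow}, $D^-\ge(b/5)\rho_2/r_2^2$. Again $D>0$. Together with Appendix \ref{app}, this proves Theorem \ref{A}. \qed

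\section{Number of limit cycles and cyclicity of the graphics}\label{s6}

\subsection{Proof of Theorem \ref{B}}
We work with \eqref{nf}, with $0\le b\le\bar b$ and $|\lambda|<\varepsilon_0$. If $b=\delta=0$, then $B$ is constant. Either there are no cycles, or \eqref{lien} is Hamiltonian and no cycle is isolated.

If $\delta\ge0$ and $(b,\delta)\ne(0,0)$, all cycles are hyperbolic and attracting. If $b=0>\delta$, they are all hyperbolic and repelling, by symmetry. In both situations there is at most one cycle, by the Poincar\'e--Bendixson theorem.

Let $\delta<0<b$, and vary $b$ with $\lambda$ fixed. In \eqref{lien}, $\alpha$ does not change and $\partial\beta/\partial b>0$. So we have a rotated family \cite{Duff}. The displacement has positive derivative with respect to $b$, and cycles for different values of $b$ are disjoint.

We claim that a hyperbolic attracting cycle $\gamma$ has no cycle inside it. Suppose that $\gamma'$ is such an inner cycle. As $b$ decreases, $\gamma$ continues as a hyperbolic attracting cycle and moves inwards. Let $b^*\ge0$ be the infimum of the values reached in this way. The branch stays in the annulus between $\gamma'$ and $\gamma$, which contains no singular point. It therefore converges to a cycle $\gamma^*$ for $b=b^*$, with $\sigma\le0$.

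Since all cycles are repelling for $b=0$, we have $b^*>0$. Hence $\gamma^*$ is not hyperbolic, and $D>0$ by Theorem \ref{A}. The displacement near $\gamma^*$ is then nonnegative for $b=b^*$, and positive for $b$ slightly larger. This contradicts the existence of the branch and proves the claim.

Between two hyperbolic repelling cycles, the displacement changes sign from positive to negative. By Theorem \ref{A}, it can do so only at a hyperbolic attracting cycle, and the claim excludes this. So there is at most one hyperbolic cycle of each kind.

Finally, a small decrease of $b$ splits each double cycle into two hyperbolic cycles and preserves the hyperbolic ones. Hence the total multiplicity is at most two. \qed

\subsection{Proof of Theorem \ref{C}}
A convex closed curve sufficiently close to $\Gamma_x$ surrounds $O$. Theorem \ref{B} therefore gives $\operatorname{Cycl}(\Gamma_x)\le2$.

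For the lower bound it suffices to treat $\Gamma_{x_0}$ with $0<b<2$ and $0<x_0<\infty$. The other graphics are limits of these, and a diagonal sequence transfers the lower bound to them.

Take $E(x)=\varepsilon e(x)$, where $e(x)=1-\chi x$. The slow divergence integral is
\[
I(x)=\Phi(x)-\Phi(\Pi(x)),\qquad \Phi(x)=\int_0^x\frac{u\,du}{e(u)} .
\]
Put $x_1=\Pi(x_0)<-x_0$. We have $I(x_0)<0$ for $\chi=0$, and $I(x_0)\to+\infty$ as $\chi\uparrow1/x_0$. Choose $\chi\in(0,1/x_0)$ so that $I(x_0)=0$.

As in \cite{HKPS}, this equation says that the auxiliary piecewise linear field
\[
\overline Z=\begin{cases}L_b,&y>0,\\ (1,\ x-\chi y),&y<0,\end{cases}
\]
has a crossing periodic orbit through $(x_0,0)$. We compare the slopes of its two half-maps. With $W(x)=1+bx+x^2$, the integral characterization \cite{CF} gives $\Pi\,\Pi'/W(\Pi)=x/W(x)$. Hence
\[
I'(x_0)=\frac{x_0}{W(x_0)}\Big(\frac{W(x_0)}{e(x_0)}-\frac{W(x_1)}{e(x_1)}\Big).
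\]
Since $x_1<-x_0$, we have $W(x_0)/x_0^2>W(x_1)/x_1^2$. The equality $I(x_0)=0$ also says that the constant profile $1/\chi$ has an arc from $v=x_0$ to $v=x_1$. For this arc $e^T=e(x_1)/e(x_0)$. By Lemma \ref{fit}, $T>2m$, that is, $e(x_0)/x_0^2<e(x_1)/x_1^2$. Therefore $I'(x_0)>0$.

Choose $x^{(1)}<x_0<x^{(2)}<x^{(3)}$ close to $x_0$, with $I(x^{(1)})<0<I(x^{(2)})$. The function $\Phi\circ\Pi$ is increasing, so we can choose $K$ with
\[
\Phi(\Pi(x^{(2)}))<K<\Phi(\Pi(x^{(3)})).
\]
Put $\delta=-e^{-K/\varepsilon}$. We now make a standard entry--exit computation (compare \cite{DD}).

For $x\in[x^{(1)},x^{(3)}]$, start at the upper intersection of $\Gamma_x$ with the $y$-axis. Follow the orbit forwards and backwards until it meets that axis again, at heights $y_f(x)$ and $y_b(x)$. The two branches enter the strip $|y|\le\varepsilon^2$ at abscissas $\Pi(x)+o(1)$ and $x+o(1)$. This holds because $|dx/dy|=O(1+\varepsilon/y)$ for small $y\ge\varepsilon^2$ near these points.

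In the strip, $\dot x=\varepsilon e(x)(1+O(\varepsilon))$. Variation of constants in $dy/dx=(xy+\delta)/\dot x$ shows that both branches stay in the strip until they reach the axis. It also gives
\[
y_f=\langle\Phi(\Pi(x))\rangle-\langle K\rangle,\qquad y_b=\langle\Phi(x)\rangle+\langle K\rangle,
\]
where $\langle a\rangle$ denotes a quantity of the form $\exp(-(a+o(1))/\varepsilon)$.

For small $\varepsilon$, the continuous function $y_f-y_b$ is thus negative at $x^{(1)}$, positive at $x^{(2)}$ and negative at $x^{(3)}$. Its zeros give two distinct cycles, which are isolated by Theorem \ref{A}. They approach $\Gamma_{x_0}$ as $\varepsilon\to0$ and $x^{(1)},x^{(3)}\to x_0$. \qed

\appendix
\section{Cycles away from the line of singularities}\label{app}

Suppose that the sequence of counterexamples in Section \ref{s5} satisfies $y_-\ge\eta>0$. Since $B$ vanishes somewhere on $\gamma$, we have $b\to0$. The coordinates \eqref{polar} apply on all of $\gamma$, with $f=o(1)$. Hence $R\le1-\eta+o(1)$ on $\gamma$, and the problem is a regular perturbation of a linear center. The first-order computation below is classical; see \cite{LPR}.

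Let $H(R)$ be the transition map of \eqref{polar} from $\varphi=0$ to $\varphi=\pi$, allowing both signs of $R$. Positive values describe upper arcs, and negative values describe lower arcs. Use the half-width $r=(H(R)+R)/2$ as coordinate, and put $N(r)=(H(R)-R)/2$. Then
\[
d(r)=N(r)-N(-r)
\]
is a displacement function, positive where orbits spiral outwards. It is odd in $r$, and analytic in $r$ and the parameters for $|r|\le1-\eta/2$.

Regard the coefficients $b,e_1,c$ of $B$ as independent of $\mu$ and of the coefficients of $A$. Then $d$ vanishes when $b=e_1=c=0$. At $A=y-y^2$, $\mu=0$, its linear part in these three coefficients is
\[
\frac r2\int_0^{2\pi}\Big(b+\frac{e_1}{1+r\sin\varphi}+\frac c{(1+r\sin\varphi)^2}\Big)\cos^2\varphi\,d\varphi .
\]
Put $u=\sqrt{1-r^2}$. Since $d(r)/r$ is analytic in $r^2$, evaluating the integral gives
\[
F(u):=\frac{(1+u)\,d(r)}{\pi r}=\frac b2(1+u)+e_1+\frac cu+o(b+|e_1|+|c|).
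\]
The error estimate holds in the $C^2$ norm on a fixed interval $[u_0,1]$ with $u_0>0$. At a zero of $F$ we have $e_1=O(b+|c|)$.

If $c\le0$ and $(b,c)\ne(0,0)$, then at every zero
\[
F'=b/2+|c|/u^2+o(b+|c|)>0 .
\]
Thus $d'<0$, and the cycle is hyperbolic and attracting.

If $b,c>0$ and the zero is multiple, then $F'=0$ shows that $b$ and $c$ are comparable. Hence $F''=2c/u^3+o(c)>0$. This gives $d''>0$, that is, $D>0$. In both cases $\gamma$ is not a counterexample. \qed

\end{document}
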